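\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\GA}{\mathrm{GA}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Af}{\mathrm{Af}}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of the Amalgamation Theorem for Tame Automorphisms in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Wright's theorem that the tame group $\TA_3(K)$, for $K$ a field of characteristic zero, is the amalgamated product of three subgroups along their pairwise intersections. Neither Umirbaev's defining relations nor the reduction theory of Shestakov and Umirbaev is used. The argument is a peak reduction for a height function which involves the degrees of $2$-forms.
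\end{abstract}

\section{Tame Automorphism Groups}

Let $R$ be a commutative ring. The group of polynomial automorphisms of affine $n$-space over $R$ is denoted by $\GA_n(R)$. We write its elements as vectors $\varphi=(F_1,\ldots,F_n)$ of polynomials, and we let it act on $R[X_1,\ldots,X_n]$ by substitution. The automorphisms whose components have total degree one form the \emph{affine} group $\Af_n(R)$. An automorphism is \emph{elementary} if it adds to one variable a polynomial in the others and fixes those others. The affine and elementary automorphisms generate the \emph{tame} group $\TA_n(R)$.

Throughout, $K$ is a field of characteristic zero. It is classical (\cite{Jung}, \cite{vdK}) that $\GA_2(K)=\TA_2(K)$ and that this group is an amalgamated product of two subgroups. Wright \cite{Wr} showed that $\TA_3(K)$ is an amalgamated product of three subgroups. Our purpose is to prove his result, stated below as Theorem \ref{main}, directly. The proof quotes only one result, a standard fact about group actions (Theorem \ref{crit}). Everything that concerns polynomials is proved here.

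\section{Amalgams and Group Actions}

\begin{defi}
Let $A_1,A_2,A_3$ be subgroups of a group $G$. Form the quotient of the free product $A_1*A_2*A_3$ in which, for all $i\ne j$, the two copies of each element of $A_i\cap A_j$ are identified. We call $G$ the \emph{amalgamated product of $A_1,A_2,A_3$ along their pairwise intersections} if the natural map from this quotient to $G$ is an isomorphism.
\end{defi}

An amalgam of two groups is recognized by its action on a tree. For three groups there is the following criterion (\cite{Soule}; see also \cite[Chapter II.12]{BH}).

\begin{theo}\label{crit}
Let $G$ act simplicially on a connected, simply connected simplicial complex. Suppose the complex contains a triangle $\Delta$ such that each orbit of simplices contains exactly one face of $\Delta$. Then $G$ is the amalgamated product of the stabilizers of the three vertices of $\Delta$ along their pairwise intersections.
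\end{theo}

\section{Degree Estimates in Dimension Three}\label{degrees}

In proving that Nagata's automorphism is not tame, Shestakov and Umirbaev (\cite{SU1}, \cite{SU2}) showed that the sum of the degrees of the components of a non-affine tame automorphism can always be lowered, either by an elementary automorphism or by one of four exceptional types of reduction. Kuroda (\cite{Ku1}, \cite{Ku2}) simplified and sharpened this theory. Umirbaev \cite{Um} used it to find defining relations for $\TA_3(K)$, and Wright deduced his theorem from those relations. The work closest to ours is that of Lamy \cite{La}. In about sixty pages he reproves the reduction theorem, by a double induction carried out on a simplicial complex, and obtains Wright's theorem by showing that the complex is simply connected.

We use the same complex, and we borrow from \cite{La} the normalization of its vertices and the squares of Lemma \ref{square}. Lemmas \ref{twomax} and \ref{cancel} are versions of the two basic estimates of Shestakov and Umirbaev, in Kuroda's language of differential forms. The method of lowering the peaks of a path goes back to Whitehead \cite{Wh}. What appears to be new is that automorphisms are compared first by the quantity $E$ defined below, and only then by the sum of their degrees. With this ordering each peak can be removed by inspecting its neighbors, and no reduction theorem is needed.

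Order the monomials of $K[X_1,X_2,X_3]$ lexicographically, with $X_1<X_2<X_3$. The three smallest monomials are then $1,X_1,X_1^2$. Let $\deg f\in\N^3$ be the exponent of the leading monomial of $f$, with $\deg 0=-\infty$. Degrees lie in the ordered group $\mathbb Z^3$, in which $\N^3$ is well ordered. The degree of a differential form $\sum a_{i_1\ldots i_r}\,dX_{i_1}\wedge\cdots\wedge dX_{i_r}$ (summed over $i_1<\cdots<i_r$) is the largest of the degrees $\deg(a_{i_1\ldots i_r}X_{i_1}\cdots X_{i_r})$. The degree of a sum of two forms is at most the larger of their degrees, with equality if these differ. Moreover
\[
\deg f\omega=\deg f+\deg\omega,\qquad
\deg\omega\wedge\omega'\le\deg\omega+\deg\omega',
\]
and $\deg df=\deg f$ for $f\notin K$.

We call an element $\varphi=(F_1,F_2,F_3)$ of $\TA_3(K)$ a \emph{frame}. For $\{i,j,k\}=\{1,2,3\}$ put $e_i=\deg F_i+\deg dF_j\wedge dF_k$, and let
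\[
E(\varphi)=\max(e_1,e_2,e_3),\qquad D(\varphi)=\deg F_1+\deg F_2+\deg F_3 .
\]
Both are unchanged by permuting or rescaling the components, and $E(\varphi)\le D(\varphi)$. The \emph{height} of $\varphi$ is the pair $\hgt\varphi=(E(\varphi),D(\varphi))$. Heights are compared lexicographically, $E$ first, so they are well ordered.

\begin{lemma}[{cf.\ \cite[Lemma 5]{SU1}, \cite[Theorem 5.2]{Ku1}}]\label{twomax}
At least two of $e_1,e_2,e_3$ equal $E(\varphi)$.
\end{lemma}

\begin{proof}
Let the degree of a matrix be the largest degree of an entry. The $i$th row $r_i$ of $M=(X_j\,\partial F_i/\partial X_j)_{i,j}$ has degree $\deg F_i$. The $i$th column $c_i$ of the adjugate of $M$ has degree $\deg dF_j\wedge dF_k$. So the $3\times3$ matrix $c_ir_i$ has degree $e_i$. Since $\sum c_ir_i=(\det M)I$, an $e_i$ exceeding the other two would equal $\deg\det M$. But $\det M=r_jc_j$ has degree at most $e_j$ for every $j$.
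\end{proof}

Let $f,g$ be two components of a frame. For $P\in K[f,g]$ we denote by $P_f,P_g$ the partial derivatives with respect to $f$ and $g$, and we set
\[
\|P\|=\max(\deg fP_f,\ \deg gP_g).
\]
If $P\notin K$, then $dP=P_f\,df+P_g\,dg$ shows that $\deg P\le\|P\|$, with equality when $P$ lies in $K[f]$ or in $K[g]$.

\begin{lemma}\label{move}
Let $\varphi=(f,g,h)$ and $\varphi'=(f,g,h+P)$ be frames, with $P\in K[f,g]$.
\begin{enumerate}
\item[(i)] $\|P\|+\deg df\wedge dg\le\max(E(\varphi),E(\varphi'))$.
\item[(ii)] If $\|P\|\le\deg h$, then $E(\varphi')\le E(\varphi)$ and $D(\varphi')\le D(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{twomax}, $E(\varphi)$ is the larger of the degrees of $f\,dh\wedge dg$ and $g\,df\wedge dh$, and likewise for $\varphi'$. Replacing $h$ by $h+P$ adds $fP_f\,df\wedge dg$ to the first form and $gP_g\,df\wedge dg$ to the second. This gives (i). In (ii) the added terms have degree at most $\deg h+\deg df\wedge dg\le E(\varphi)$, and $\deg P\le\deg h$.
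\end{proof}

Cancellation can make $\deg P$ small. The next lemma shows that $\|P\|$, which is what $E$ detects, then remains large. The argument is adapted from \cite[\S3]{Ku2}.

\begin{lemma}\label{cancel}
Let $f,g$ be components of a frame such that $\deg f<\deg g$ and $\deg g\notin\N\deg f$. Suppose $P\in K[f,g]$ and $\deg P<\|P\|$. Then there are $\delta\in\N^3$ and coprime integers $2\le p<q$ with
\[
\deg f=p\delta,\qquad\deg g=q\delta,\qquad\|P\|\ge pq\delta .
\]
\end{lemma}

\begin{proof}
Give $f^ig^j$ the weight $i\deg f+j\deg g$. For $0\ne Q\in K[f,g]$ let $\wt Q$ be the largest weight of a term of $Q$, and let $\widehat Q$ be the sum of the terms of that weight. Let $\pi$ be the $K$-algebra homomorphism on $K[f,g]$ sending $f$ and $g$ to their leading terms. Then $\deg Q\le\wt Q$, with equality if and only if $\pi(\widehat Q)\ne0$.

Since $\deg P<\|P\|\le\wt P$, we have $\pi(\widehat P)=0$. Hence two different monomials $f^ig^j$ have the same weight. So $\deg f$ and $\deg g$ are proportional, which gives $\delta,p,q$. For some $c\in K^*$ the element $\rho=g^p-cf^q$ lies in $\ker\pi$. It generates $\ker\pi$, because the monomials $f^ig^j$ with $j<p$ have distinct weights. Thus $\widehat P=\rho^mS$ with $m\ge1$ and $\pi(S)\ne0$, and $\wt P\ge mpq\delta$.

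Let $\partial=\partial/\partial g$. Modulo $\rho$ we have $\partial^m\widehat P\equiv m!\,(pg^{p-1})^mS$, which is not in $\ker\pi$. Therefore
\[
\deg\partial^mP=\wt P-mq\delta\ge m(p-1)q\delta .
\]
For every $Q\in K[f,g]$ the identity $df\wedge dQ=(\partial Q)\,df\wedge dg$ gives $\deg\partial Q\le\deg Q+p\delta$. Using this $m-1$ times, we find
\[
\deg P_g\ge m(p-1)q\delta-(m-1)p\delta\ge(p-1)q\delta .
\]
Hence $\deg gP_g\ge pq\delta$.
\end{proof}

\section{The Three Subgroups}\label{subgroups}

We write $[f_1,\ldots,f_r]$ for the $K$-linear span of $1,f_1,\ldots,f_r$. For $i=1,2,3$ let $V_i=[X_1,\ldots,X_i]$, and let $H_i$ be the stabilizer of $V_i$ in $\GA_3(K)$. Then $H_3=\Af_3(K)$, while $H_2$ consists of the automorphisms $(F_1,F_2,cX_3+P)$ with $(F_1,F_2)\in\Af_2(K)$, $c\in K^*$ and $P\in K[X_1,X_2]$. Both lie in $\TA_3(K)$. Put $\widetilde H_1=H_1\cap\TA_3(K)$.

These groups are the vertex stabilizers of a triangle in the following complex (\cite[\S2.5]{BFL}, \cite[\S1]{La}). As $(f,g,h)$ runs through all frames, call the spaces $[f]$, $[f,g]$ and $[f,g,h]$ \emph{points}, \emph{lines} and \emph{planes}, respectively. Let $\cC$ be the simplicial complex which has these spaces as vertices and the chains under inclusion as simplices.

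If $1,f,g,h$ is any basis of a plane $v$, then $(f,g,h)$ differs from a frame by an affine map, so it is a frame. We call it a \emph{frame of $v$}. It follows that every simplex lies in a triangle and that $\TA_3(K)$ is transitive on triangles. The action preserves the dimensions of the spaces, so each orbit of simplices contains exactly one face of the triangle $V_1\subset V_2\subset V_3$. The stabilizers of its vertices are $\widetilde H_1$, $H_2$ and $H_3$.

The following is the case $n=3$, in characteristic zero, of \cite[Conjecture 14.3]{FR}.

\begin{theo}[Wright \cite{Wr}]\label{main}
Let $K$ be a field of characteristic zero. Then $\TA_3(K)$ is the amalgamated product of $\widetilde H_1$, $H_2$ and $H_3$ along their pairwise intersections.
\end{theo}

By Theorem \ref{crit}, it suffices to show that $\cC$ is connected and simply connected.

\section{Proof of Theorem \ref{main}}

We first transfer the height to planes. A frame is \emph{good} if its components have distinct degrees, and \emph{sorted} if these degrees increase strictly. The degrees in a good frame of $v$ are exactly the degrees of the non-constant elements of $v$. Any frame of $v$ can be made good by repeatedly subtracting from a component a scalar multiple of another of the same degree. Any sorted frame of $v$ can be turned into any other by rescaling, and by adding to each component an affine combination of the lower ones. By Lemma \ref{move}(ii) none of these operations raises the height. So all good frames of $v$ have the same height, which we denote by $\hgt v=(E(v),D(v))$, and
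\begin{equation}\label{min}
\hgt v\le\hgt\varphi\quad\text{for every frame $\varphi$ of $v$.}
\end{equation}
If $(f_1,f_2,f_3)$ is a sorted frame of $v$, then $[f_1]$ and $[f_1,f_2]$ depend only on $v$. We call $[f_1,f_2]$ the \emph{lowest line} of $v$.

Two distinct planes $v,v'$ are \emph{neighbors} if they contain a common line. Write this line as $[f,g]$ with $\deg f<\deg g$, and call it \emph{resonant} if $\deg g\in\N\deg f$. Elements $h\in v\smallsetminus[f,g]$ and $h'\in v'\smallsetminus[f,g]$ of least degree complete $f,g$ to good frames. Since $K[f,g][h]=K[f,g][h']$, after rescaling $h'$ these good frames are
\begin{equation}\label{pres}
(f,g,h)\quad\text{and}\quad(f,g,h'),\qquad h'=h+P,\quad P\in K[f,g]\smallsetminus[f,g].
\end{equation}
We call \eqref{pres} a \emph{presentation} of the pair $v,v'$. By Lemma \ref{move}(i),
\begin{equation}\label{bound}
\|P\|\le E(v)-\deg df\wedge dg\qquad\text{if }E(v')\le E(v).
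\end{equation}

A \emph{walk} is a finite sequence of planes in which consecutive terms are neighbors. (Immediate repetitions are deleted whenever they arise.) A walk determines a path in $\cC$ through the common lines. Since $\TA_3(K)$ is generated by affine and elementary automorphisms, any two planes are joined by a walk, and so $\cC$ is connected. Homotopies will fix endpoints, and we use only the following way of comparing walks:
\begin{quote}
$(*)$ \emph{Two walks with the same ends are homotopic if all their planes contain one and the same non-constant polynomial $f$.}
\end{quote}
Indeed, both paths lie in the closed star of $[f]$, which is contractible.

A \emph{flag} is a pair of algebras $K[f]\subset K[f,g]$ coming from a frame $(f,g,h)$. A plane is \emph{adapted} to a flag if the flag comes from one of its frames. Such a plane contains $f$.

\begin{lemma}\label{square}
Two planes $v,v'$ adapted to the same flag $K[f]\subset K[f,g]$ are joined by a walk whose planes contain $f$ and have height at most $\max(\hgt v,\hgt v')$.
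\end{lemma}

\begin{proof}
We may assume that $v$ and $v'$ have good frames $(f,g,h)$ and $(f,g',h')$ with $g'=g+A$, $A\in K[f]$. By symmetry, assume $\deg g'\le\deg g$. Then $\|A\|\le\deg g$, so the plane $u=[f,g',h]$ has $\hgt u\le\hgt v$ by Lemma \ref{move}(ii) and \eqref{min}. Take the walk $v,u,v'$.
\end{proof}

The plan is to attach a flag to each plane in such a way that Lemma \ref{square} applies to the two sides of a peak. Usually this will be the flag of a sorted frame. The exceptions are as follows.

\begin{defi}
A good frame $\varphi=(f,g,h)$ is \emph{special} if, for some $\delta\in\N^3$ and some odd $q\ge3$,
\[
\deg f=2\delta,\qquad\deg h<\deg g=q\delta,\qquad E(\varphi)\ge2q\delta+\deg df\wedge dg .
\]
A plane is \emph{special} if it has a special frame.
\end{defi}

For such a frame put $E=E(\varphi)$. We have $e_3<E$, so $e_1=e_2=E$ by Lemma \ref{twomax}. Thus
\begin{equation}\label{forms}
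\deg df\wedge dg\le E-2q\delta,\quad\ \deg df\wedge dh=E-q\delta,\quad\ \deg dg\wedge dh=E-2\delta .
\end{equation}
From the definition and from $E\le D(\varphi)$ we also get
\begin{equation}\label{large}
E>2q\delta,\qquad\deg h>(q-2)\delta\ge\delta .
\end{equation}
For any line $[a,b]$ in $v=[f,g,h]$, the form $da\wedge db$ is a $K$-linear combination of the three forms in \eqref{forms}, and it is a multiple of $df\wedge dg$ only if $[a,b]=[f,g]$. The three forms have distinct degrees, so $[f,g]$ is the only line in $v$ minimizing $\deg da\wedge db$. Hence $v$ determines $[f,g]$, and also $[f]$, since $\deg f<\deg g$.

We can therefore define the flag $\cF(v)$ of a plane $v$ to be the flag of a special frame if $v$ is special, and the flag of a sorted frame otherwise.

A \emph{descent} $v\to v'$ is a pair of neighbors with $\hgt v'\le\hgt v$. It is \emph{regular} if it has a presentation \eqref{pres} of one of the following types:
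\begin{enumerate}
\item[(T1)] $\deg h>\deg g$, that is, $[f,g]$ is the lowest line of $v$;
\item[(T2)] $P\in K[f]$ and $2\deg f\le\deg h<\deg g$;
\item[(T3)] $(f,g,h)$ is special.
\end{enumerate}

\begin{lemma}\label{types}
A descent whose common line is not resonant is regular.
\end{lemma}

\begin{proof}
Take a presentation \eqref{pres} and assume it is not of type (T1), so that $\deg h<\deg g$.

Suppose $\deg P=\|P\|$. If $\deg P>\deg h$, then $\deg h'=\|P\|$. Lemma \ref{move}(ii), applied from $v'$ to $v$, then gives $E(v)\le E(v')$, while $D(v)<D(v')$. This is impossible for a descent. So $\|P\|\le\deg h<\deg g$, which forces $P_g=0$. Thus $P\in K[f]\smallsetminus[f]$, and $2\deg f\le\deg P\le\deg h$. This is (T2).

Suppose $\deg P<\|P\|$. Lemma \ref{cancel} and \eqref{bound} give
\[
pq\delta+\deg df\wedge dg\le E(v)\le D(v)<(p+2q)\delta .
\]
Hence $(p-2)q<p<q$, so $p=2$. This is (T3).
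\end{proof}

Call a plane $u$, with sorted frame $(f_1,f_2,f_3)$, a \emph{dead end} if $\deg f_2<2\deg f_1$ and every neighbor $u'$ with $E(u')\le E(u)$ contains the lowest line of $u$.

\begin{lemma}\label{local}
Let $v\to v'$ be a regular descent.
\begin{enumerate}
\item[(i)] Either $v'$ is adapted to $\cF(v)$, or $v'$ is a dead end with $E(v')=E(v)$.
\item[(ii)] If $\hgt v'=\hgt v$ and neither plane is a dead end, then $\cF(v')=\cF(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v$ is not special, the type is (T1) or (T2). A sorted frame of $v$ is then $(f,g,h)$ or $(f,h,g)$, respectively, and the frame $(f,g,h')$ or $(f,h',g)$ of $v'$ has the same flag.

Now let $v$ be special. For type (T3) the claim is immediate. For the other two types we change notation: let $(f,g,h)$ be a special frame of $v$, and put $E=E(v)$.

In type (T2) the middle degree of $v$ is at least twice the lowest. These two degrees are $\deg f$ and $\deg h$ in some order, and $2\deg h>\deg f$ by \eqref{large}. So $\deg f$ is the lowest, and the polynomial added in the presentation lies in $K[f]$. Hence $v+K[f]=v'+K[f]$, and $v'$ contains $f$ and an element of $g+K[f]$. Thus $v'$ is adapted to $\cF(v)$.

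In type (T1) the common line is $[f,h]$, and $v'$ has a good frame $(f,g+P,h)$ with $P\in K[f,h]$. By \eqref{bound} and \eqref{forms}, $\|P\|\le q\delta$. So the left side of
\[
df\wedge dP_f=P_{fh}\,df\wedge dh
\]
has degree at most $q\delta$, whereas $\deg df\wedge dh=E-q\delta>q\delta$. Therefore $P_{fh}=0$. This means that $P=A+B$ with $A\in K[f]$ and $B\in K[h]$, and both have degree at most $q\delta$. If $B\in[h]$, then $v'=[f,g+A,h]$ is adapted to $\cF(v)$.

Suppose $B\notin[h]$. We show that $v'$ is a dead end. By \eqref{large}, $2(q-2)\delta<2\deg h\le q\delta$. Hence
\[
q=3,\qquad\delta<\deg h<2\delta=\deg f .
\]
It follows that $A\in[f]$ and that $B$ is quadratic in $h$. So $v'=[h,f,g']$ with $g'=g+ch^2$, $c\in K^*$. By \eqref{forms}, the forms
\[
df\wedge dh,\qquad dg'\wedge dh=dg\wedge dh,\qquad df\wedge dg'=df\wedge dg+2ch\,df\wedge dh
\]
have the strictly increasing degrees $E-3\delta$, $E-2\delta$, $E-3\delta+\deg h$. The second gives $\deg g'\ge E-2\delta-\deg h>2\delta$, since $E>6\delta$. Thus $(h,f,g')$ is sorted, with $\deg f<2\deg h$. Also $E(v')\ge\deg f+\deg dg'\wedge dh=E$, so $E(v')=E$.

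Let $[a,b]$, with $\deg a<\deg b$, be a line in $v'$ other than $[h,f]$. Then $\deg a>\delta$ and $\deg b=\deg g'>2\delta$. The form $da\wedge db$ is a $K$-linear combination of the three forms above and is not a multiple of the first, so its degree is at least $E-2\delta$. If a neighbor $u'$ of $v'$ with $E(u')\le E$ contained $[a,b]$, then \eqref{pres} and \eqref{bound} would give $Q\in K[a,b]\smallsetminus[a,b]$ with $\|Q\|\le2\delta$. But this inequality forces first $Q_b=0$ and then $Q\in[a]$. So $v'$ is a dead end.

(ii) When the heights are equal we have $\deg h'=\deg h$ in \eqref{pres}. So $v$ and $v'$ have the same three degrees, and $v'\to v$ is regular of the same type. If neither plane is special, then the frame of $v'$ given at the start of the proof is sorted, and we are done.

Otherwise we may assume by symmetry that $v$ has a special frame $(f,g,h)$. By (i), $v'$ contains a line $[f,g']$ with $g'\in g+K[f]$. Since $\deg g\notin\N\deg f$, we have $\deg g'\ge\deg g$. Equality holds because $\deg g$ is the top degree in $v'$. As $df\wedge dg'=df\wedge dg$ and $E(v')=E(v)$, a good frame of $v'$ beginning with $f,g'$ is special. Hence $\cF(v')=\cF(v)$.
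\end{proof}

\begin{propo}\label{peak}
A walk whose two ends contain $X_1$ is homotopic to a walk all of whose planes contain $X_1$.
\end{propo}

\begin{proof}
A plane $v$ containing $X_1$ has a sorted frame beginning with $X_1$. It is not a dead end, as no monomial lies strictly between $X_1$ and $X_1^2$. It is not special, as the three degrees of a special plane exceed $\delta\ge\deg X_1$ by \eqref{large}. So every plane adapted to $\cF(v)$ contains $X_1$.

We use well-founded induction on the largest height $(E,D)$ of a plane in the walk. Call the planes of this height \emph{top} planes. We modify the walk in three steps, each of which is a homotopy by $(*)$.

\emph{Step 1: making the descents from top planes regular.} Suppose $v,v'$ are consecutive in either order, $v$ is top, and $v\to v'$ is not regular. In a presentation \eqref{pres} we then have $\deg h<\deg g$, and $\deg g=n\deg f$ for an integer $n$ by Lemma \ref{types}. Choose $c\in K$ so that $g_1=g-cf^n$ has lower degree than $g$, and replace $v,v'$ by
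\[
v,\quad u=[f,g_1,h],\quad u'=[f,g_1,h'],\quad v' .
\]
All four planes contain $f$. By Lemma \ref{move}(ii) and \eqref{min}, $\hgt u<\hgt v$ and $\hgt u'<\hgt v'$. The descent $v\to u$ has type (T1). If $v'$ is also top, then $\deg h'=\deg h$, and $v'\to u'$ has type (T1) as well. After treating every such pair, all descents from top planes along the walk, in either direction, are regular.

\emph{Step 2: removing dead ends.} Suppose the walk contains a dead end $u$ with $E(u)=E$. It is not an end of the walk, and the planes before and after it both contain its lowest line. Delete $u$. That line is not resonant, so by Lemma \ref{types} the property gained in Step 1 persists. The walk has become shorter, so after finitely many deletions no such $u$ remains.

\emph{Step 3: lowering the peaks.} Consider a maximal run of consecutive top planes. By Lemma \ref{local} they all have the same flag, and the planes immediately before and after the run, where they exist, are adapted to it. If the run contains neither end of the walk, Lemma \ref{square} lets us bypass it through planes of height less than $(E,D)$. If it contains an end, then all planes adapted to its flag contain $X_1$, by the first paragraph.

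If the whole walk is one run, we are done. Otherwise it now consists of an initial and a final segment, possibly trivial, whose planes contain $X_1$, joined by a walk whose heights are all less than $(E,D)$. The induction hypothesis applies to this middle walk.
\end{proof}

We can now show that $\cC$ is simply connected. Take an edge loop based at $V_3$. An edge joining a point to a line can be pushed across a triangle, so we may assume that the loop is made of pieces $v,x,v'$, where $v,v'$ are planes and $x$ is a point or a line in both. Each piece is homotopic to a walk. This is clear if $x$ is a line. If $x$ is a point, the group action lets us assume $x=[X_1]$. Applying Proposition \ref{peak} to any walk from $v$ to $v'$ then yields a walk from $v$ to $v'$ in the closed star of $x$, and this walk is homotopic to the piece.

So the loop is homotopic to a closed walk based at $V_3$. By Proposition \ref{peak} and $(*)$, that walk is null-homotopic. Theorem \ref{main} now follows from Theorem \ref{crit}. \qed

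\section{Further Remarks and Questions}

The description of $\widetilde H_1$ in \cite{Wr} rests on Corollary 10 of \cite{SU2}. We did not assume that result, and in fact it follows from the proof above.

\begin{corol}[Shestakov--Umirbaev]
$\GA_2(K[X_1])\cap\TA_3(K)=\TA_2(K[X_1])$.
\end{corol}

\begin{proof}
The inclusion $\supseteq$ holds because $\GL_2(K[X_1])$ is generated by elementary and constant matrices. Conversely, let $(X_1,F_2,F_3)$ be tame. By Proposition \ref{peak}, $V_3$ is joined to $[X_1,F_2,F_3]$ by a walk whose planes contain $X_1$. Consecutive planes have frames $(X_1,g,h)$ and $(X_1,g,h+P)$ with $P\in K[X_1,g]$. Two frames of one plane which both begin with $X_1$ differ by an element of $\Af_2(K[X_1])$. Hence $(F_2,F_3)\in\TA_2(K[X_1])$.
\end{proof}

Nagata \cite{Na} showed that his automorphism, which fixes a variable, is not tame over the polynomial ring in that variable. By the corollary it does not lie in $\TA_3(K)$.

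Special frames are modeled on the Shestakov--Umirbaev condition of \cite{Ku2} and the $K$-reductions of \cite{La}. The substitution $g\mapsto g+ch^2$ in Lemma \ref{local} is the one responsible for the reductions of type III. We have not had to decide whether it ever occurs, since it leads only to a dead end.

Much more is known about $\cC$: starting from its simple connectedness, Lamy and Przytycki \cite{LP} proved that it is contractible, hyperbolic and of infinite diameter. In another direction, Kuroda \cite{Ku3} has recently extended the reduction theorem to fields of characteristic at least $7$. Our argument needs characteristic zero at several places, beginning with the equality $\deg df=\deg f$. Is there a substitute for $E$ which gives Theorem \ref{main} in positive characteristic?

\begin{thebibliography}{99}

\bibitem{BFL} C. Bisi, J.-P. Furter and S. Lamy, \emph{The tame automorphism group of an affine quadric threefold acting on a square complex}, J. \'Ec. polytech. Math. \textbf{1} (2014), 161--223.

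\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{FR} G. Freudenburg and P. Russell, \emph{Open problems in affine algebraic geometry}, Contemp. Math. \textbf{369} (2005), 1--30.

\bibitem{Jung} H. W. E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. \textbf{184} (1942), 161--174.

\bibitem{vdK} W. van der Kulk, \emph{On polynomial rings in two variables}, Nieuw Arch. Wisk. (3) \textbf{1} (1953), 33--41.

\bibitem{Ku1} S. Kuroda, \emph{A generalization of the Shestakov--Umirbaev inequality}, J. Math. Soc. Japan \textbf{60} (2008), 495--510.

\bibitem{Ku2} S. Kuroda, \emph{Shestakov--Umirbaev reductions and Nagata's conjecture on a polynomial automorphism}, Tohoku Math. J. \textbf{62} (2010), 75--115.

\bibitem{Ku3} S. Kuroda, \emph{Nagata's conjecture on a polynomial automorphism in positive characteristic}, arXiv:2609.14611 (2026).

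\bibitem{La} S. Lamy, \emph{Combinatorics of the tame automorphism group}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019), 145--207.

\bibitem{LP} S. Lamy and P. Przytycki, \emph{Acylindrical hyperbolicity of the three-dimensional tame automorphism group}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 367--392.

\bibitem{Na} M. Nagata, \emph{On automorphism group of $k[x,y]$}, Kinokuniya, Tokyo, 1972.

\bibitem{SU1} I. P. Shestakov and U. U. Umirbaev, \emph{Poisson brackets and two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. \textbf{17} (2004), 181--196.

\bibitem{SU2} I. P. Shestakov and U. U. Umirbaev, \emph{The tame and the wild automorphisms of polynomial rings in three variables}, J. Amer. Math. Soc. \textbf{17} (2004), 197--227.

\bibitem{Soule} C. Soul\'e, \emph{Groupes op\'erant sur un complexe simplicial avec domaine fondamental}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 607--609.

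\bibitem{Um} U. U. Umirbaev, \emph{Defining relations of the tame automorphism group of polynomial algebras in three variables}, J. Reine Angew. Math. \textbf{600} (2006), 203--235.

\bibitem{Wh} J. H. C. Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. (2) \textbf{37} (1936), 782--800.

\bibitem{Wr} D. Wright, \emph{The generalized amalgamated product structure of the tame automorphism group in dimension three}, Transform. Groups \textbf{20} (2015), 291--304; arXiv:1310.8325.

\end{thebibliography}

\end{document}
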